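\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\qt}{\widetilde q}
\newcommand{\rt}{\widetilde r}
\newcommand{\vp}{\varphi}
\newcommand{\vpt}{\widetilde\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}

\title[Positivity of the density]{Non-Hermitian random matrices with a variance profile: an elementary proof of the positivity of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

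\begin{document}

\begin{abstract}
Let $V_n$ be the matrix of variances of an $n\times n$ random matrix with independent centered entries. Cook, Hachem, Najim and Renfrew approximated the spectral distribution of such a matrix by a deterministic measure $\mu_n$, defined through a system of Master Equations. Their positivity theorem bounds the density of $\mu_n$ from below, independently of $n$, inside the disc of radius $\sqrt{\rho(V_n)}$.

We give a short proof of this theorem. The spectral analysis of the linearized equations is replaced by a single variance identity, and the uniformity in $n$ comes from Jensen's inequality. Our bounds hold up to the edge of the disc. For block fully indecomposable profiles we obtain one explicit constant for the whole disc, including the origin.
\end{abstract}

\maketitle

\section{Introduction}

The empirical spectral distribution of an $n\times n$ matrix gives mass $1/n$ to each eigenvalue. For i.i.d.\ centered entries of variance $1/n$ it converges to the circular law, whose density is constant on the unit disc. If the variances depend on the entry, the approximating measure remains rotationally invariant, but its density is known only implicitly.

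Alt, Erd\H{o}s and Kr\"uger \cite{AEK} proved that this density is positive on a disc when all variances are of order $1/n$. Cook, Hachem, Najim and Renfrew \cite[Theorem 2.8]{II} extended the result to profiles with many vanishing entries. Their theorem is the subject of this article. More recently, Alt and Kr\"uger \cite{AK} proved positivity for diagonally deformed models, under block-primitivity and regularity assumptions on the profile.

\subsection{The model}
Let $\sigma_{ij}=\sigma^{(n)}_{ij}\ge0$ be deterministic, and let $\xi_{ij}$ be i.i.d., centered and of unit variance. The random matrix and its \emph{normalized variance profile} are
\[
\big(n^{-1/2}\sigma_{ij}\xi_{ij}\big)_{i,j\in[n]}
\qquad\text{and}\qquad
V=V_n=\big(n^{-1}\sigma_{ij}^2\big)_{i,j\in[n]},
\]
where $[n]=\{1,\dots,n\}$. We assume throughout that $V$ is irreducible, and write $\rho(V)$ for its spectral radius.

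\subsection{Master Equations and the density}
Products, quotients, logarithms and inequalities of vectors are taken entrywise, and $\av{x}=n^{-1}\sum_i x_i$. For $s>0$, the \emph{Master Equations} for nonnegative vectors $q,\qt$ are
\begin{equation}\label{ME}
q=\frac{V^\tran q}{s^2+(V\qt)(V^\tran q)},\qquad
\qt=\frac{V\qt}{s^2+(V\qt)(V^\tran q)},\qquad
\av{q}=\av{\qt}.
\end{equation}
For $s<\sqrt{\rho(V)}$ they have exactly one nonzero solution. The measure $\mu_n$ is the rotationally invariant probability measure on $\{|z|\le\sqrt{\rho(V)}\}$ that gives the disc of radius $s$ the mass
\[
F_n(s)=1-\av{q\,(V\qt)} .
\]
It is shown in \cite{I}, under a moment condition and Assumptions A1 and A2 below, that $\mu_n$ approximates the empirical spectral distribution. On $0<|z|<\sqrt{\rho(V)}$ its density is
\begin{equation}\label{density}
f_n(z)=\frac{F_n'(|z|)}{2\pi|z|}.
\end{equation}

\subsection{Contributions of this paper}
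The proof in \cite{II} follows \cite{AEK}. It factors the linearization of the regularized equations, locates the spectra of the factors, controls the inverse near an unstable direction, and then removes the regularization. The origin is treated by a bootstrap based on the stability theory of \cite{Gram}.

Our proof needs none of these steps. We observe that the linearized equations are statements about weighted averages, and we compute the corresponding variances (Lemma \ref{lem:var}). The resulting identity gives positivity for every irreducible profile in a few lines. It also gives the regularity in the regularization parameter and the existence of the density at the origin.

To obtain constants independent of $n$, we add one consequence of Jensen's inequality (Lemma \ref{lem:jensen}). This point needs its own argument, since the estimates in \cite[Section 6.2]{II}, notably Lemma 6.3 there, are allowed to depend on $n$. No lemma of \cite{II} is used. From \cite{I} we take only the existence, uniqueness and differentiability of solutions.

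Several ingredients have antecedents. The Cauchy--Schwarz step that ends the proof in \cite{II} leads to a quotient of the same kind as our lower bound \eqref{bounds}. The upper bound in \eqref{bounds} says that $F_n(s)/s^2$ is nonincreasing. This property is known: Han and Song \cite{HS} use it to characterize limiting radial laws, and they note that it is implicit in \cite{II}. Markov operators attached to a Dyson equation appear in work of Huang, Su and Xu \cite{HSX}. Lemma \ref{lem:jensen} is a form of the inequalities of Friedland and Karlin \cite{FK} and Donsker and Varadhan \cite{DV}; see also \cite{OC}. The use of positive diagonals in Section \ref{sec:block} comes from matrix scaling \cite{SK}.

Section \ref{sec:results} states the theorem and three propositions that imply it. Section \ref{sec:proofs} contains the proofs.

\section{Assumptions and results}\label{sec:results}

\subsection{Results from \cite{I}}
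For $s,t>0$, the \emph{Regularized Master Equations} are
\begin{equation}\label{RME}
r=\psi\vpt,\quad \rt=\psi\vp,
\qquad\text{where}\quad
\vp=V\rt+t,\quad \vpt=V^\tran r+t,\quad \psi=\frac1{s^2+\vp\vpt}.
\end{equation}

\begin{theo}[{\cite[Proposition 2.1 and Theorem 2.2]{I}}]\label{th:quoted}
For $s,t>0$, the system \eqref{RME} has a unique positive solution $(r(s,t),\rt(s,t))$, and $\av r=\av{\rt}$. For $0<s<\sqrt{\rho(V)}$, the system \eqref{ME} has a unique nonzero solution, which is positive and continuously differentiable in $s$.
\end{theo}

\subsection{Notation}
We write $\tau=s^2$ and $\|x\|_2=\av{x^2}^{1/2}$. We allow $t=0$ in \eqref{RME} when $0<\tau<\rho(V)$, and then $(r,\rt)$ means $(q,\qt)$. Put
\[
p=\tau\psi,\qquad m=1-p=\psi\vp\vpt=r\vp=\rt\vpt,\qquad P_{ij}=r_iV_{ij}\rt_j .
\]
The entries of $p$ and $m$ lie in $(0,1)$, and
\begin{equation}\label{marginals}
\sum_jP_{ij}+tr_i=m_i=\sum_jP_{ji}+t\rt_i .
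\end{equation}
At $t=0$ we have $F_n(s)=1-\av m=\av p$.

\subsection{Model assumptions}
We keep the labels of \cite{II}. A $K\times K$ matrix is \emph{fully indecomposable} if it has no zero submatrix $I\times J$ with $I,J$ nonempty and $|I|+|J|\ge K$.

\begin{itemize}
\item[\bf A1] (Bounded variances.) There is $\sigma<\infty$ such that $\sigma^{(n)}_{ij}\le\sigma$ for all $n,i,j$.
\item[\bf A2] (Admissibility.) For each $s>0$ there is $M(s)<\infty$ such that $\av{r(s,t)}\le M(s)$ for all $n$ and all $t\in(0,1]$.
\item[\bf A6] (Block full indecomposability.) There are $\kappa>0$ and an integer $K$ with the following property. For each $n$ there are a fully indecomposable $Z\in\{0,1\}^{K\times K}$ and a partition of $[n]$ into sets $I_1,\dots,I_K$ of size $n/K$, such that $V_{ij}\ge \kappa Z_{kl}/n$ for $i\in I_k$ and $j\in I_l$.
\end{itemize}

\subsection{Positivity of the density}

\begin{theo}\label{th:main}
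Assume A1, and let each $V_n$ be irreducible.
\begin{enumerate}
\item Assume A2. For every $s>0$ there is $c>0$, depending only on $s$, $\sigma$ and $M(s)$, such that $f_n(z)\ge c$ whenever $|z|=s<\sqrt{\rho(V_n)}$.
\item Assume A6. Then the limit $f_n(0)=\lim_{z\to0}f_n(z)$ exists and is finite. For all $n$ and all $|z|<\sqrt{\rho(V_n)}$,
\[
f_n(z)\ge\frac{\delta}{\pi\sigma^4},
\qquad\text{where}\quad
\delta=\frac\kappa K\Big(\frac{\kappa}{eK\sigma^2}\Big)^K .
\]
\end{enumerate}
\end{theo}

This contains \cite[Theorem 2.8]{II}, where the constant in part (2) may depend on $|z|$. In the next three statements, $0<s<\sqrt{\rho(V)}$ and all vectors are evaluated at $t=0$.

\begin{prop}[Bounds on the density]\label{prop:bounds}
For every irreducible $V$ and for $|z|=s$,
\begin{equation}\label{bounds}
\frac{\av m^2}{\av{m^2/\psi}}\ \le\ \pi f_n(z)\ \le\ \frac{F_n(s)}{s^2}.
\end{equation}
\end{prop}

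The left side is positive, so only the uniformity in $n$ remains. The delicate case is that of $s$ close to $\sqrt{\rho(V_n)}$, where $\av m$ is small.

\begin{prop}[Reverse H\"older inequality]\label{prop:holder}
Under A1 and A2 we have $\psi\ge c$ and $\av{m^2}\le C\av m^2$, where $c,C>0$ depend only on $s$, $\sigma$ and $M(s)$.
\end{prop}

\begin{prop}[Comparison of entries]\label{prop:block}
Under A1 and A6 we have $\vpt\ge\delta\av q$ and $\vp\ge\delta\av{\qt}$.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Two lemmas}
We first linearize \eqref{RME} at a solution with $t\ge0$. Let $\log\tau$ and $\log t$ vary at rates $\theta$ and $\gamma$; if $t=0$, it stays equal to $0$. Let $\log r$ and $\log\rt$ vary at rates $a$ and $b$. The resulting rates $\alpha,\beta,u$ of $\log\vpt,\log\vp,\log p$ are given by
\begin{equation}\label{lin1}
m_i\alpha_i=\sum_jP_{ji}a_j+t\rt_i\gamma,\qquad
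m_i\beta_i=\sum_jP_{ij}b_j+tr_i\gamma,\qquad
u=m(\theta-\alpha-\beta).
\end{equation}
Since $\psi=p/\tau$, the equations $r=\psi\vpt$ and $\rt=\psi\vp$ linearize to
\begin{equation}\label{lin2}
a=\alpha+u-\theta,\qquad b=\beta+u-\theta .
\end{equation}

\begin{lemma}[Variance identity]\label{lem:var}
Every solution of \eqref{lin1}--\eqref{lin2} satisfies
\begin{equation}\label{var}
2\av{pu(u-\theta)}+t\av{ra^2+\rt b^2}+D+\widetilde D=2\gamma^2t\av r,
\end{equation}
where
\begin{align*}
D&=\frac1n\sum_i\Big(\sum_jP_{ij}(b_j-\beta_i)^2+tr_i(\gamma-\beta_i)^2\Big)\ge0,\\
\widetilde D&=\frac1n\sum_i\Big(\sum_jP_{ji}(a_j-\alpha_i)^2+t\rt_i(\gamma-\alpha_i)^2\Big)\ge0 .
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{marginals} and \eqref{lin1}, $\beta_i$ is the mean of the numbers $b_j$ and $\gamma$ with weights $P_{ij}$ and $tr_i$, and these weights sum to $m_i$. The $i$-th term of $D$ is therefore $\sum_jP_{ij}b_j^2+tr_i\gamma^2-m_i\beta_i^2$. Summing over $i$ with \eqref{marginals}, and treating $\widetilde D$ in the same way, we get
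\[
D=\av{m(b^2-\beta^2)}-t\av{\rt b^2}+\gamma^2t\av r,\qquad
\widetilde D=\av{m(a^2-\alpha^2)}-t\av{ra^2}+\gamma^2t\av{\rt}.
\]
Add these two equalities. By \eqref{lin2} and the last equation in \eqref{lin1},
\[
m(a^2-\alpha^2+b^2-\beta^2)=2m(u-\theta)(u-\theta+\alpha+\beta)=2(u-\theta)(mu-u)=-2pu(u-\theta).
\]
Since $\av r=\av{\rt}$, this gives \eqref{var}.
\end{proof}

For the second lemma take $t=0$, and let $(X_{-1},X_0,X_1)$ be a random element of $[n]^3$ with law
\begin{equation}\label{triple}
\PP(X_{-1}=j,\,X_0=i,\,X_1=l)=\frac{q_jV_{ji}\,\psi_i\,V_{il}\qt_l}{n\av m}.
\end{equation}
By \eqref{ME}, the pairs $(X_{-1},X_0)$ and $(X_0,X_1)$ both have law $P/(n\av m)$, and $X_0$ has law $m/(n\av m)$. Given $X_{-1}=j$ and $X_0=i$, the probability that $X_1=l$ is $\psi_iV_{il}\qt_l/\qt_i$.

\begin{lemma}\label{lem:jensen}
Let $\omega:[n]^3\to(0,\infty)$ and $Y:[n]^2\to(0,\infty)$ satisfy
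\[
\sum_l\omega(j,i,l)\,V_{il}\,Y(i,l)\le Y(j,i)\qquad\text{for all } j,i\in[n].
\]
Then $\E\log\big(\omega(X_{-1},X_0,X_1)/\psi_{X_0}\big)\le0$.
\end{lemma}

\begin{proof}
Put $h(j,i)=Y(j,i)/\qt_i$ and
\[
R=\frac{\omega(X_{-1},X_0,X_1)}{\psi_{X_0}}\cdot\frac{h(X_0,X_1)}{h(X_{-1},X_0)}.
\]
The hypothesis gives $\E[R\mid X_{-1},X_0]\le1$, so $\E\log R\le0$ by Jensen's inequality. The logarithm of the second factor has mean zero, because the two pairs have the same law.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bounds}}\label{sec:bounds}
Take $t=0$ and differentiate $(q,\qt)$ with respect to $\log\tau$, so that $\theta=1$. By \eqref{density} and Lemma \ref{lem:var},
\begin{equation}\label{fpu}
\pi\tau f_n(z)=\av{pu}\ge\av{pu^2}.
\end{equation}
Summing the second equation of \eqref{lin1} over $i$ gives $\av{m\beta}=\av{mb}$. By \eqref{lin2}, this means $\av{mu}=\av m$. The Cauchy--Schwarz inequality now yields
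\[
\av m^2=\av{mu}^2\le\av{pu^2}\av{m^2/p}\le\pi f_n(z)\av{m^2/\psi},
\]
which is the lower bound. Likewise $\av{pu}^2\le\av p\av{pu^2}\le\av p\av{pu}$, so $\av{pu}\le\av p=F_n(s)$. This is the upper bound. \qed

\subsection{Proof of Proposition \ref{prop:holder}}
Here $c,C,C_1,\Lambda$ denote positive constants that depend only on $s$, $\sigma$ and $M(s)$. We write $\psi^t$ for the value of $\psi$ at $t\in(0,1]$, and reserve $\psi$ and $m$ for $t=0$.

\medskip\noindent\emph{Step 1: dependence on $t$.}
By A1 and A2, the entries of $\vp$ and $\vpt$ are at most $\sigma^2M(s)+1$ for $t\in(0,1]$. Hence
\begin{equation}\label{apriori}
c\le\psi^t\le1/\tau,\qquad r(s,t)\le C,\qquad \rt(s,t)\le C .
\end{equation}
Every limit point of $(r,\rt)$ as $t\downarrow0$ solves \eqref{ME}. It cannot be zero: the inequality $\psi^t\,(V\rt)\le\rt$ gives $\rho(\operatorname{diag}(\psi^t)V)\le1$, and a zero limit would force $\rho(V)\le\tau$. Thus $(r,\rt)\to(q,\qt)$, and $\psi$ satisfies the same bounds as $\psi^t$.

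If $t>0$ and $\theta=\gamma=0$, then \eqref{var} forces $a=b=0$. So the Jacobian of the system \eqref{RME} is invertible, and its solution is smooth in $t$ by the implicit function theorem. Now take $\theta=0$ and $\gamma=1$, so that $u=t\,\partial_t\log\psi^t$. Then \eqref{var} gives $\tau\av{\psi^tu^2}\le M(s)t$, whence $\|\partial_t\log\psi^t\|_2\le Ct^{-1/2}$. Integrating,
\begin{equation}\label{sqrt}
\|\log(\psi^t/\psi)\|_2\le C\sqrt t,\qquad 0<t\le1 .
\end{equation}

\medskip\noindent\emph{Step 2: reduction to a tail bound.}
Let $N=n^2$. List the elements of $[n]^2$ as $(j_k,l_k)$, $k\in[N]$, in such a way that $w_k=q_{j_k}\qt_{l_k}/\av m$ is nondecreasing. Define vectors $g_k$ by
\[
g_k(i)=n\,\PP(X_{-1}=j_k,\,X_0=i,\,X_1=l_k)=w_kV_{j_ki}\psi_iV_{il_k}\le \frac{Cw_k}{N},
\]
and set
\[
G_k=g_1+\dots+g_k,\qquad H_k=\av{G_k^2},\qquad \varepsilon_k=\av{g_k+\dots+g_N}\le1,
\]
with $G_0=0$ and $H_0=0$. Since $G_N=m/\av m$, we must bound $H_N$. We claim that
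\begin{equation}\label{tail}
w_k\varepsilon_k\le C(1+H_{k-1}),\qquad k\in[N].
\end{equation}
Granting this and expanding the square,
\[
H_k\le2\sum_{h\le k}\av{g_h(g_h+\dots+g_N)}\le\frac CN\sum_{h\le k}w_h\varepsilon_h\le\frac CN\sum_{h\le k}(1+H_{h-1}).
\]
Induction gives $1+H_k\le(1+C/N)^k\le e^C$, which proves the proposition.

\medskip\noindent\emph{Step 3: proof of \eqref{tail}.}
Fix $k$ with $\varepsilon_k>0$, and let $B=\{(j_h,l_h):h\ge k\}$. Then $\varepsilon_k=\PP((X_{-1},X_1)\in B)$. Since $w_h\ge w_k$ for $h\ge k$ and $\psi\ge c$,
\begin{equation}\label{small}
\frac1n\sum_{(j,l)\in B}(V^2)_{jl}\le\frac{C\varepsilon_k}{w_k}.
\end{equation}
By \eqref{apriori} we can choose $\Lambda$ so that $(1+\Lambda)\psi^t\ge e\psi$ for all $t\in(0,1]$. We will apply Lemma \ref{lem:jensen} to
\[
\omega(j,i,l)=\psi^t_i\big(1+\Lambda\one_B(j,l)\big),
\]
with $t$ just large enough for the source term in \eqref{RME} to compensate for the extra weight on $B$.

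For functions $Y$ on $[n]^2$, define
\[
(\cA Y)(j,i)=\psi^t_i\sum_lV_{il}Y(i,l),\qquad
(\cB Y)(j,i)=\psi^t_i\sum_l\one_B(j,l)V_{il}Y(i,l),
\]
and let $\cM=\cA+\Lambda\cB$. The hypothesis of the lemma reads $\cM Y\le Y$. Take
\[
y(j,i)=\rt_i(s,t),\qquad Y=y+\Lambda\cB y+\Lambda\cM\cB y>0 .
\]
Then $\cM Y-Y=(\cA y-y)+\Lambda\cM^2\cB y$, and $(\cA y-y)(j,i)=-t\psi^t_i$ by \eqref{RME}. We bound the other term using the entrywise inequality $\cM\le(1+\Lambda)\cA$, then \eqref{apriori}, and finally A1 and \eqref{small}:
\[
\Lambda(\cM^2\cB y)(j,i)\le C\psi^t_i\sum_{(j',l')\in B}V_{ij'}(V^2)_{j'l'}\le C_1\psi^t_i\,\frac{\varepsilon_k}{w_k}.
\]
The constant $C_1$ does not depend on $t\in(0,1]$.

If $C_1\varepsilon_k/w_k>1$, then $w_k\varepsilon_k\le C_1$ and \eqref{tail} holds. Otherwise take $t=C_1\varepsilon_k/w_k$, so that $\cM Y\le Y$. We have $\log(\omega(j,i,l)/\psi_i)\ge1$ for $(j,l)\in B$, while $\omega(j,i,l)=\psi^t_i$ for $(j,l)\notin B$. Moreover,
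\[
\PP\big(X_0=i,\ (X_{-1},X_1)\notin B\big)=G_{k-1}(i)/n .
\]
Lemma \ref{lem:jensen}, the Cauchy--Schwarz inequality and \eqref{sqrt} therefore give
\[
\varepsilon_k\le\av{G_{k-1}\log(\psi/\psi^t)}\le C\sqrt{H_{k-1}\,t}=C\sqrt{C_1H_{k-1}\,\varepsilon_k/w_k}.
\]
Squaring yields \eqref{tail}. \qed

\subsection{Proof of Proposition \ref{prop:block}}\label{sec:block}
The row sums of $V$ are at most $\sigma^2$, so Lemma \ref{lem:jensen} applies with $\omega=\sigma^{-2}$ and $Y=1$. It gives $\av{m\log(\sigma^2\psi)}\ge0$. Since $\tau<\rho(V)\le\sigma^2$, we also have $p\log(\sigma^2\psi)\ge p\log p\ge-1$. Adding the two inequalities,
\begin{equation}\label{logpsi}
\av{\log\psi}\ge-\log(e\sigma^2).
\end{equation}

Let $x_k$ be the average of $q$ over $I_k$, and let $y_l$ be the minimum of $\vpt$ over $I_l$. By A6,
\begin{equation}\label{edge}
y_l\ge(\kappa/K)\,x_k\qquad\text{whenever } Z_{kl}=1 .
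\end{equation}
On the other hand, $q=\psi\vpt$. The arithmetic--geometric mean inequality on each block, together with \eqref{logpsi}, gives
\begin{equation}\label{product}
y_1\cdots y_K\le(e\sigma^2)^K\,x_1\cdots x_K .
\end{equation}

Fix any $k,l\in[K]$, and delete row $k$ and column $l$ from $Z$. The remaining matrix has no zero submatrix whose side lengths sum to $K$. By the Frobenius--K\"onig theorem (equivalently, Hall's marriage theorem), its rows can be matched bijectively to its columns through entries equal to $1$. Apply \eqref{edge} to these $K-1$ entries and cancel in \eqref{product}. This leaves
\[
y_l\le(e\sigma^2)^K(K/\kappa)^{K-1}x_k\qquad\text{for all }k,l\in[K].
\]
Every row of $Z$ contains a $1$, so $(\kappa/K)\max x\le\max y$ by \eqref{edge}. Hence
\[
\min x\ge\Big(\frac{\kappa}{eK\sigma^2}\Big)^K\max x\ge\Big(\frac{\kappa}{eK\sigma^2}\Big)^K\av q .
\]
Every column of $Z$ also contains a $1$, so $\vpt\ge(\kappa/K)\min x\ge\delta\av q$. Replacing $V$ by $V^\tran$ exchanges $q$ and $\qt$, and gives the bound on $\vp$. \qed

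\subsection{Proof of Theorem \ref{th:main}}
Part (1) follows from Propositions \ref{prop:bounds} and \ref{prop:holder}:
\[
\pi f_n(z)\ge(\min\psi)\,\frac{\av m^2}{\av{m^2}}\ge\frac cC .
\]

For part (2), Proposition \ref{prop:block}, A1 and the identity $m=q\vp$ give
\begin{equation}\label{compare}
\delta\av q\le\vp,\vpt\le\sigma^2\av q,\qquad
\delta\av q^2\le\av m\le\sigma^2\av q^2 .
\end{equation}
Thus $m/\psi=\vp\vpt\le\sigma^4\av m/\delta$, and $\av{m^2/\psi}\le\sigma^4\av m^2/\delta$. By \eqref{bounds}, $\pi f_n(z)\ge\delta/\sigma^4$ for $0<|z|<\sqrt{\rho(V)}$.

It remains to show that $f_n$ has a finite limit at the origin, which then satisfies the same bound. Fix $n$ and let $s\downarrow0$. The quantity $\av m=1-F_n(s)\le1$ increases as $s$ decreases. By \eqref{compare}, all entries of $\vp$ and $\vpt$ stay between two positive constants, and hence so do those of $\psi$, $q$ and $\qt$. In particular $\av\psi=F_n(s)/s^2$ is bounded. It is monotone by the upper bound in \eqref{bounds}, so it converges to a finite limit $L$.

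Let $b,\beta,u$ be as in Section \ref{sec:bounds}. By \eqref{var},
\[
D\le2\av{pu(1-u)}\le\tfrac12\av p=\tfrac12\tau\av\psi\longrightarrow0 .
\]
If $V_{ij}>0$, then $P_{ij}$ stays bounded away from zero, and therefore $b_j-\beta_i\to0$.

The bipartite graph that joins row $k$ to column $l$ when $Z_{kl}=1$ is connected. Indeed, it has no isolated vertex, so a disconnection would produce two zero submatrices $I\times J^c$ and $I^c\times J$ with nonempty sides. Their four side lengths sum to $2K$, which contradicts full indecomposability. By A6, the bipartite graph of $V$ is connected as well. Following a path in it from row $i$ to column $i$, we obtain $u_i-1=b_i-\beta_i\to0$ for every $i$. Finally, by \eqref{fpu},
\[
\pi f_n(z)=\av{\psi u}\longrightarrow L\qquad\text{as }z\to0 . \qed
\]

\end{document}
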